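\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NC}{\mathbb{NC}}
\newcommand{\X}{X^{\rm ex}_\alpha}
\newcommand{\LU}{\mathbf{L}^{\rm U}_\alpha}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\Tn}{\mathscr{T}_n}
\newcommand{\cvloi}{\quad\mathop{\longrightarrow}^{(d)}\quad}

\title{\textbf{A short proof of the convergence of\\ simply generated noncrossing trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
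Kortchemski and Marzouk proved that large simply generated noncrossing trees, viewed as compact subsets of the disk, converge to the Brownian triangulation or to a uniformly triangulated stable lamination. We give a short proof of this theorem. A size-biased branch of the root is exactly a conditioned Bienaym\'e--Galton--Watson tree, and one estimate shows both that it contains almost all the vertices and that its height is negligible. The chords of the limit are then found by removing one subtree from another. The same argument covers the Brownian and the stable cases.
\end{abstract}

\section{Introduction}

This note concerns the geometry of large random noncrossing trees. Let $\NC_n$ be the set of spanning trees on the $n$-th roots of unity whose edges, drawn as straight segments, do not cross. These trees were enumerated in \cite{DP93,Noy98,FN99}. Marckert \& Panholzer \cite{MP02} showed that the plane tree underlying a uniform element of $\NC_n$ is a conditioned Bienaym\'e--Galton--Watson (BGW) tree with a modified root.

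\paragraph{Limits in the disk.}
Aldous \cite{Ald94} regarded triangulations of polygons as compact subsets of the unit disk, and found that uniform ones converge for the Hausdorff distance to the Brownian triangulation. Curien \& Kortchemski \cite{CK14} obtained the same limit for uniform noncrossing trees. Kortchemski \cite{Kor14} showed that dissections with heavy-tailed face degrees converge instead to stable laminations.

\paragraph{Simply generated noncrossing trees.}
Given nonnegative weights $(w(k):k\ge1)$, let $\Tn$ be a random element of $\NC_n$ which equals $\theta$ with probability proportional to $\prod_{u\in\theta}w(\deg u)$. We only consider those $n$ for which some tree has positive weight. Our purpose is to give a new proof of the main result of \cite{KM16}.

\begin{thm}[Kortchemski \& Marzouk]\label{thm:main}
For each $\alpha\in(1,2]$ there is a random compact subset $\LU$ of the closed unit disk with the following property. Suppose that $b>0$ satisfies $\sum_{k\ge0}(k+1)(k-1)w(k+1)b^k=0$, and that the probability measure
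\[
\mu(k)=K^{-1}(k+1)\,w(k+1)\,b^k\qquad(k\ge0),
\]
where $K$ is the normalizing constant, is in the domain of attraction of a stable law of index $\alpha$. Then, as $n\to\infty$,
\[
\Tn\cvloi\LU
\]
for the Hausdorff distance.
\end{thm}

The condition on $b$ says that $\mu$ has mean one. The limit, defined in Section~\ref{sec:lam}, is the same as in \cite{KM16}. For $\alpha=2$ it is the Brownian triangulation. For $\alpha<2$ it is the stable lamination with a fan of chords added in each face, issued from a uniform boundary point.

\paragraph{Main steps.}
The proof in \cite{KM16}, to our knowledge the only one so far, extends Duquesne's theorem to BGW trees with a modified root and controls the height through the limit theorem for the height process. It shows that $\LU$ is a maximal lamination from the description of the faces of stable laminations. It then establishes two invariance principles, for continuous and for c\`adl\`ag excursions, in which a chord is approximated by a path built from a series of hitting times. We replace most of this by two observations.

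\begin{enumerate}[label=(\alph*)]
\item Cutting off a size-biased branch of the root splits $\Tn$ into two \emph{unmodified} BGW trees, and a one-line estimate shows that the branch has $n-o(n)$ vertices. By rotational symmetry, the same estimate says that few vertices have a large subtree, so the height is $o(n)$ (Lemma~\ref{lem:cut}).
\item Every subtree occupies an arc of the circle, and a subtree with a smaller subtree removed is still connected. So if two such arcs are strictly nested, \emph{some edge joins the two sides of their difference}. Apart from the fans, this produces every chord of the limit, for all $\alpha$ at once (Proposition~\ref{prop:inv}).
\end{enumerate}

From probability theory we only use the local limit theorem, the convergence of the {\L}ukasiewicz path, and basic path properties of the stable excursion. No result of \cite{KM16}, and no result on laminations, is needed.

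\paragraph{Related ideas.}
Our coding of noncrossing trees is that of \cite{FN99,PP02}. Splitting a tree at an edge into two simply generated trees, one of which is giant, is a device used for unrooted trees by Ramzews \& Stufler \cite{RS19}; see also \cite{BJ22}. The general scheme, which is to extract a limit, find enough chords in it and conclude by maximality, is that of \cite{CK14,KM16}. So is the distinction between chords approached from inside and from outside, and both appear in Bettinelli's short proof for noncrossing partitions \cite{Bet18}. Observation (b) is a shortcut for the path arguments of \cite{CK14,KM16}. The fans are located by first passage times as in \cite{KM16}.

\section{Codings of plane and noncrossing trees}

\subsection{Plane trees}

Let $\tau$ be a plane tree with $m=|\tau|$ vertices $u_0,\dots,u_{m-1}$, in lexicographical order. We write $\Ht(\tau)$ for its height, $k_u$ for the number of children of $u$, and $\tau_u$ for the \emph{subtree} formed by $u$ and all its descendants. The {\L}ukasiewicz path is given by $W_0=0$ and $W_{j+1}=W_j+k_{u_j}-1$. Recall (see e.g.\ \cite{LG05}) that
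\begin{equation}\label{eq:subtree}
\tau_{u_j}=\{u_j,\dots,u_{j'-1}\},\qquad\text{where}\quad j'=\min\{i>j:W_i<W_j\}.
\end{equation}

\paragraph{Scaling limits.}
Let $\mu$ be as in Theorem~\ref{thm:main}. It has mean one and is not a Dirac mass, so $\mu(0)>0$. Let $D$ be the greatest common divisor of its support. Let $q_m$ be the probability that a BGW tree with offspring law $\mu$ has $m$ vertices, and let $\mathcal T_m$ be this tree conditioned on having $m$ vertices. We have $q_m=0$ unless $m\equiv1\pmod D$. There are a constant $\kappa>0$ and a sequence $(B_m)$, regularly varying with index $1/\alpha$, such that as $m\to\infty$ in this residue class,
\begin{gather}
q_m\sim\frac{\kappa}{mB_m},\label{eq:llt}\\
\bigl(B_m^{-1}W_{\lfloor mt\rfloor}(\mathcal T_m):0\le t\le1\bigr)\cvloi\X .\label{eq:duq}
\end{gather}
Here $\X$ is the normalized excursion of the spectrally positive $\alpha$-stable L\'evy process, and the topology is Skorokhod's $J_1$. The estimate \eqref{eq:llt} is the local limit theorem \cite[Theorem 4.2.1]{IL71} combined with the identity $q_m=\PP(S_m=-1)/m$, where $S$ is the random walk with step law $\mu(\cdot+1)$ \cite[Chapter 6]{Pit06}. The convergence \eqref{eq:duq} is due to Duquesne \cite{Du03}.

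It is customary to state \eqref{eq:duq} for $D=1$, but its proof is the same for every $D$. Indeed, the path is the cyclic shift, at its first minimum, of $S$ conditioned on $S_m=-1$. Up to a time $j<m$, this bridge has density $\PP(S_{m-j}=-1-x)/\PP(S_m=-1)$, evaluated at $x=S_j$, with respect to the free walk. The period only enters when the local limit theorem is applied to this ratio, and the factor $D$ cancels.

\subsection{Noncrossing trees}\label{sec:nc}

Put $e(x)=\exp(-2\mathrm{i}\pi x)$. We number the vertices of a tree in $\NC_n$ from $0$ to $n-1$, vertex $j$ being the point $e(j/n)$. We call $j/n$ its \emph{position}, and we root the tree at $0$.

A \emph{decorated tree} $\bt$ is a plane tree $\tau$ in which every vertex $u$, the root included, has a label $l_u\in\{0,\dots,k_u\}$. Its vertices are listed by the following recursive rule: to list $\tau_u$, list the subtrees of the first $l_u$ children of $u$, then $u$, then the subtrees of the remaining children. Thus every subtree is a block of consecutive vertices.

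Take decorated trees $\bt_1,\dots,\bt_k$ of total size $n-1$, list them one after the other on the vertices $1,\dots,n-1$, and join their roots to $0$. The result is a noncrossing tree, whose \emph{branches} are $\bt_1,\dots,\bt_k$. Each element of $\NC_n$ arises exactly once in this way \cite{FN99,PP02}. The reason is that in a noncrossing tree a subtree and its complement are both connected, so they cannot interlace.

We write $\Theta(\bt)\in\NC_{|\tau|+1}$ for the noncrossing tree whose only branch is $\bt$. The vertices of $\tau$ listed before the block of $\tau_{u_j}$ are $u_0,\dots,u_{j-1}$, except for some ancestors of $u_j$. With $j'$ as in \eqref{eq:subtree}, it follows that in $\Theta(\bt)$
\begin{equation}\label{eq:block}
\tau_{u_j}\ \text{ occupies }\ \{j+1-r,\dots,j'-r\}\quad\text{for some }0\le r\le\Ht(\tau).
\end{equation}

\section{Triangulated laminations coded by excursions}\label{sec:lam}

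\subsection{Definition of the limit}

Let $Z$ be a c\`adl\`ag function on $[0,1]$ with no negative jumps, positive on $(0,1)$, with $Z(0-)=Z(0)=Z(1)=0$. Write $\uZ(s,t)=\inf_{[s,t]}Z$. Let $J$ be the set of jump times, and for $s\in J$ put $\Delta_s=Z(s)-Z(s-)$ and $\bar s=\inf\{r>s:Z(r)\le Z(s-)\}$. A \emph{local minimum} is a time $r\in(0,1)$ such that $Z\ge Z(r)$ near $r$. We call $Z$ \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} no two local minima $r<r'$ satisfy $Z(r)=Z(r')=\uZ(r,r')$;
\item\label{A2} for $s\in J$ and all small $\varepsilon>0$, we have $\uZ(s-\varepsilon,s)<Z(s-)$ and $\uZ(s,s+\varepsilon)<Z(s)$;
\item\label{A3} for $s\in J$, the time $\bar s$ is not a local minimum.
\end{enumerate}
Almost surely $\X$ is admissible. For $\alpha=2$ it is a multiple of the Brownian excursion and this is classical. For $\alpha<2$ see \cite[Proposition 2.10]{Kor14}, where \ref{A3} takes the following form, which is stronger given \ref{A2}:
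\begin{equation}\label{eq:H4}
\text{if $r$ is a local minimum and $g=\sup\{u<r:Z(u)<Z(r)\}$, then $Z(g-)<Z(r)<Z(g)$.}
\end{equation}

From now on $Z$ is admissible. By \ref{A2},
\begin{equation}\label{eq:cont}
\text{if $Z\ge Z(r-)$ just before $r$, then $Z$ is continuous at $r$.}
\end{equation}
In particular $Z$ attains its infimum on every compact interval.

For $s\le t$, write $s\approx t$ if $s=t$ or $Z(s-)=Z(t)=\uZ(s,t)$. For $s\in J$ and $x\in[0,1]$, set
\[
F_s=\{r\in[s,\bar s]:Z(r)=\uZ(s,r)\},\qquad p_s(x)=\inf\{r\ge s:Z(r)\le Z(s)-x\Delta_s\}\in F_s.
\]
Given $\ell=(\ell_s)\in[0,1]^J$, the \emph{fan} of $s\in J$ consists of the pairs $\{p_s(\ell_s),r\}$ with $r\in F_s$. Let $\mathcal C$ consist of all the fans and all the pairs $\{s,t\}$ with $s\approx t$, and define
\[
L(Z,\ell)=\bigcup_{\{x,y\}\in\mathcal C}[e(x),e(y)].
\]
Finally, $\LU=L(\X,\ell)$, where given $\X$ the $\ell_s$ are independent and uniform on $[0,1]$. The compactness of this set will come out of Proposition~\ref{prop:inv}.

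\begin{rem}
For $\alpha=2$ there are no fans, and this is Aldous' definition. For $\alpha<2$, the papers \cite{Kor14,KM16} join $s<t$ when $t=\inf\{r>s:Z(r)\le Z(s-)\}$. This could differ from $s\approx t$ only if there were a local minimum $r\in(s,t)$ at level $Z(s-)$. Then \eqref{eq:H4} would give $Z\ge Z(s-)$ just before $s$, so $s$ would be a second local minimum at that level, contrary to \ref{A1}. The definitions therefore agree.
\end{rem}

\subsection{Maximality}

\begin{lem}\label{lem:face}
Let $s\in J$.
\begin{enumerate}[label=(\roman*)]
\item The points $p_s(x)$, where $x\in(0,1)$ is a continuity point of $p_s$, are dense in $F_s$.
\item Every point of $[s,\bar s]\setminus F_s$ lies in an interval $(r,r')$ which is disjoint from $F_s$ and has $r\approx r'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since infima are attained, $p=p_s$ gives the first passage times of the continuous nonincreasing function $\uZ(s,\cdot)$. So $p$ is increasing and left-continuous, $p(1)=\bar s$, and $p(0+)=s$ by \ref{A2}. Hence $[s,\bar s)$ is covered by the intervals $[p(x),p(x+)]$ with $0\le x<1$. Their endpoints, like $\bar s$, belong to $F_s$ and are limits of points as in (i). If $r=p(x)<p(x+)=r'$, then $r>s$ and $Z(r-)=Z(r)=Z(r')=\uZ(s,r')$. Thus $r\approx r'$ and $r$ is a local minimum. By \ref{A1} we have $Z>Z(r)$ on $(r,r')$, so this interval is disjoint from $F_s$.
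\end{proof}

Two pairs of points of $[0,1]$ \emph{cross} if they can be written $\{x,y\}$ and $\{x',y'\}$ with $x<x'<y<y'$.

\begin{lem}\label{lem:max}
If $0\le x<y\le1$ and $\{x,y\}$ crosses no pair of $\mathcal C$, then $\{x,y\}\in\mathcal C$.
\end{lem}

\begin{proof}
Say that $F_s$ is \emph{split} if it has a point in $(x,y)$ and a point outside $[x,y]$.

Suppose first that some $F_s$ is split. Then $p_s(\ell_s)$ is one of $x,y$, since otherwise a pair of the fan would cross $\{x,y\}$. If the other one were not in $F_s$, it would lie outside $[s,\bar s]$ or in an interval $(r,r')$ as in Lemma~\ref{lem:face}. As $\{x,y\}$ does not cross $\{s,\bar s\}$ or $\{r,r'\}$, the set $F_s$ would then be contained in $[x,y]$ or disjoint from $(x,y)$, so not split. Hence $\{x,y\}$ belongs to the fan of $s$.

Suppose now that no $F_s$ is split, and put $m=\uZ(x,y)$. Assume that $Z(r-)>h>m$ for some $h$ and some $r\in\{x,y\}$. Let $(g,d)$ be the largest open interval around $r$ on which $Z>h$, so that $Z(g-)\le h=Z(d)=\uZ(g,d)$. Since $[g,d]$ cannot contain $[x,y]$, the pair $\{g,d\}$ crosses $\{x,y\}$. But either $g\approx d$, or $g\in J$ and $g,d\in F_g$, and both are excluded. Therefore $Z(x-)\le m$ and $Z(y-)\le m$.

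The second inequality and \eqref{eq:cont} give $Z(y)=m$. If the first were strict, then $x\in J$ and $F_x$ would be split, since it contains $\bar x>y$ and, by \ref{A2}, points of $(x,y)$. So $Z(x-)=Z(y)=m$, that is, $x\approx y$.
\end{proof}

\section{An invariance principle for uniformly embedded trees}

A plane tree is \emph{uniformly decorated} when its labels $l_u$ are chosen independently and uniformly in $\{0,\dots,k_u\}$.

\begin{prop}\label{prop:inv}
Let $Z$ be admissible and let $\tau_n$ be deterministic plane trees with $m_n\to\infty$ vertices. Assume that $\Ht(\tau_n)/m_n\to0$, and that $\beta_n^{-1}W_{\lfloor m_n\cdot\rfloor}(\tau_n)\to Z$ in the $J_1$ topology for some $\beta_n\to\infty$. Let $\bt_n$ be $\tau_n$ uniformly decorated, and let $(\ell_s:s\in J)$ be independent and uniform on $[0,1]$. Then $L(Z,\ell)$ is almost surely compact, and $\Theta(\bt_n)\to L(Z,\ell)$ in distribution.
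\end{prop}

\begin{proof}
Choose increasing homeomorphisms $\lambda_n$ of $[0,1]$, tending uniformly to the identity, such that $Z_n=\beta_n^{-1}W_{\lfloor m_n\lambda_n(\cdot)\rfloor}(\tau_n)$ tends uniformly to $Z$. Say that the vertex $u_j$ of $\tau_n$ is \emph{read} at time $\lambda_n^{-1}((j+1)/m_n)$. The step function $Z_n$ moves only at reading times. By \eqref{eq:subtree}, if $u$ is read at time $t$, then its subtree is read between the times
\begin{equation}\label{eq:read}
t\qquad\text{and}\qquad\inf\{r\ge t:Z_n(r)<Z_n(t-)\}.
\end{equation}
Let $I(u)$ be the smallest interval containing the positions of this subtree in $\Theta(\bt_n)$. By \eqref{eq:block}, the endpoints of $I(u)$ are within $o(1)$ of the times \eqref{eq:read}, uniformly in $u$.

Take independent uniform variables $U_t$ on $[0,1]$, indexed by the countable set made of $J$ and all the reading times. Put $\ell_s=U_s$, and give a vertex $u$ read at time $t$ the label $\lfloor(k_u+1)U_t\rfloor$. Almost surely, each $\ell_s$ lies in $(0,1)$ and is a continuity point of the monotone function $p_s$. We fix such a realization and prove that $\Theta(\bt_n)\to L(Z,\ell)$.

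View the edges of $\Theta(\bt_n)$ as pairs of positions, and let $E$ be any subsequential Hausdorff limit of these sets of pairs. By compactness, it suffices to show that $\bigcup_{\{x,y\}\in E}[e(x),e(y)]=L(Z,\ell)$. Both sets contain the unit circle, and no two pairs of $E$ cross, because crossing is an open condition. We will show that $E$ contains the fans and the pairs $s\approx t$ with $0<s<t<1$. The remaining pairs of $\mathcal C$ are $\{0,1\}$ and the pairs $\{s,s\}$, which cross nothing and only contribute points of the circle. So this gives one inclusion, and Lemma~\ref{lem:max} then gives the other.

\medskip
\emph{Step 1: Two nested subtrees yield an edge.}
Call $0<a<b<c<d<1$ a \emph{frame} if
\[
\uZ(c,d)<\uZ(a,b)<\uZ(b,c).
\]
We claim that if $(a,b,c,d)$ and $(a',b',c',d')$ are frames with $b<a'$ and $d'<c$, then $E$ contains a pair $\{x,y\}$ with $x\in[a,b']$ and $y\in[c',d]$.

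For large $n$ the same strict inequalities hold for $Z_n$. Take a time at which $Z_n$ attains its minimum over $[a,b]$, and let $u$ be the next vertex to be read. Then $u$ is read in $(a,b]$, and by \eqref{eq:read} the reading of its subtree ends in $(c,d]$. The second frame likewise gives a vertex $u'$, which is a descendant of $u$. The subtree of $u$ with the subtree of $u'$ removed is connected and occupies $I(u)\setminus I(u')$. For large $n$ it has vertices on both sides of $I(u')$, so one of its edges joins the two sides. Letting $n\to\infty$ proves the claim.

\medskip
\emph{Step 2: The pairs $s\approx t$.}
Let $s\approx t$ with $0<s<t<1$, and put $h=Z(s-)=Z(t)$. It is enough to find frames arbitrarily close to $(s,s,t,t)$, either all with $s<a$ and $d<t$, or all with $b<s$ and $t<c$. Indeed, two such frames can be chosen nested as in Step 1, and $E$ is closed.

Suppose that $Z(s)=h$ and $Z>h$ on $(s,t)$. Then the infimum of $Z$ on any compact subinterval of $(s,t)$ exceeds $h$, whereas $Z(s+)=Z(t-)=h$. Given $s<b<c<t$, we can thus choose $a\in(s,b)$ with $Z(a)<\uZ(b,c)$, and then $d\in(c,t)$ with $Z(d)<\uZ(a,b)$. This is a frame.

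Otherwise, either $(s,t)$ contains a local minimum at level $h$, or $s\in J$ and $t=\bar s$. In both cases $Z$ takes values below $h$ immediately before $s$, by \ref{A1} or \ref{A2}, and immediately after $t$, by \ref{A1} or \ref{A3}. Given $d\in(t,1)$, every $a<s$ close enough to $s$ therefore satisfies $\uZ(t,d)<\uZ(a,s)<h$. For $b<s$ and $c>t$ close enough to $s$ and $t$, we have $\uZ(b,c)>\uZ(a,s)$. Then $\uZ(a,b)=\uZ(a,s)$ and $\uZ(c,d)=\uZ(t,d)$, so this is again a frame.

\medskip
\emph{Step 3: The fans.}
Let $s\in J$. For large $n$, a vertex $u$ is read exactly at time $s$, and $k_u/\beta_n\to\Delta_s$. By \eqref{eq:subtree}, the subtree of its $i$-th child is read during $(\sigma_{i-1},\sigma_i]$, where
\[
\sigma_i=\inf\{r\ge s:Z_n(r)\le Z_n(s)-i/\beta_n\}.
\]
Let $x\in(0,1)$ be a continuity point of $p_s$, and let $i/k_u\to x$. For each small $\varepsilon>0$, uniform convergence places $\sigma_{i-1}$ and $\sigma_i$ in $[p_s(x-\varepsilon),p_s(x+\varepsilon)]$ for large $n$. So the positions of this subtree all tend to $p_s(x)$.

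Since $l_u/k_u\to\ell_s$ and $u$ is listed right after the subtree of its $l_u$-th child, the position of $u$ tends to $p_s(\ell_s)$. The edge from $u$ to its $\lceil xk_u\rceil$-th child then shows that $\{p_s(\ell_s),p_s(x)\}\in E$. By Lemma~\ref{lem:face}(i), the closed set $E$ contains the whole fan.
\end{proof}

\section{Application to simply generated noncrossing trees}

\subsection{Cutting off a size-biased branch}

Let $V$ be uniform on $\{1,\dots,n-1\}$ and independent of $\Tn$. Denote by $\bt_n$ the branch of $\Tn$ containing $V$, and by $M_n$ its size.

\begin{lem}\label{lem:cut}
Under the assumptions of Theorem~\ref{thm:main}:
\begin{enumerate}[label=(\roman*)]
\item given $M_n=m$, the branch $\bt_n$ has the law of $\mathcal T_m$ uniformly decorated;
\item $M_n/n\to1$ and $\Ht(\Tn)/n\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the law of an unconditioned BGW tree, uniformly decorated. In a decorated tree $\bt$ of size $m$ we have $\sum_uk_u=m-1$, so
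\begin{equation}\label{eq:weight}
\prod_{u\in\bt}w(k_u+1)=K^mb^{1-m}\prod_{u\in\bt}\frac{\mu(k_u)}{k_u+1}=K^mb^{1-m}\,Q(\bt).
\end{equation}
Consider $\theta\in\NC_n$ with $k$ branches, of which the $(l+1)$-th one, $\bt$, is distinguished. Remove $\bt$ and give the root the label $l\in\{0,\dots,k-1\}$. What remains is a decorated tree $\bt'$. This is a bijection onto the pairs $(\bt,\bt')$ of decorated trees of total size $n$. Every vertex $u$ of $\bt$ or $\bt'$, \emph{including both roots}, has degree $k_u+1$ in $\theta$. By \eqref{eq:weight}, the weight of $\theta$ is $K^nb^{2-n}Q(\bt)Q(\bt')$.

Cutting $\Tn$ at the branch containing $V$ therefore produces $(\bt,\bt')$ with probability proportional to $|\bt|\,Q(\bt)Q(\bt')$. This proves (i), and shows that $\PP(M_n=m)$ is proportional to $m\,q_m\,q_{n-m}$ for $1\le m\le n-1$. In particular $n-1\equiv1\pmod D$.

Fix $\varepsilon>0$. By \eqref{eq:llt} and regular variation, there is a constant $C$ such that, for large $n$, we have $0<q_{n-1}$ and $q_j\le Cq_{n-1}$ whenever $\varepsilon n<j<n$. Bounding the normalizing sum from below by its term $m=n-1$, we get
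\begin{equation}\label{eq:key}
\PP(n-M_n>\varepsilon n)\le\frac{\sum_{m<(1-\varepsilon)n}m\,q_m\,q_{n-m}}{(n-1)\,q_{n-1}\,q_1}\le\frac{C}{q_1}\sum_{m<n}\frac{m}{n-1}\,q_m\longrightarrow0,
\end{equation}
by dominated convergence, since $\sum_mq_m\le1$. Thus $M_n/n\to1$ in probability.

Next, $n-M_n$ is the number of vertices whose path to $V$ passes through $0$. The rotation taking $V$ to $0$ preserves the law of $\Tn$ and takes $0$ to $n-V$, which is again uniform. Hence $n-M_n$ is distributed as the size of the subtree of a uniform non-root vertex. Let $N$ be the number of non-root vertices whose subtree has size greater than $\varepsilon n$. By \eqref{eq:key}, $\mathbb E[N]=o(n)$. Along a path from the root, all vertices but the last $\lfloor\varepsilon n\rfloor$ have such a subtree, so $\Ht(\Tn)\le\varepsilon n+N$. As $\varepsilon$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

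Let $\tau_n$ be the plane tree underlying $\bt_n$. By Lemma~\ref{lem:cut} and \eqref{eq:duq},
\[
\Bigl(B_{M_n}^{-1}W_{\lfloor M_n\cdot\rfloor}(\tau_n),\ \frac{\Ht(\tau_n)}{M_n},\ \frac1{M_n}\Bigr)\cvloi(\X,0,0).
\]
By Skorokhod's representation theorem, we may realize the trees $\tau_n$ and $\X$ so that this holds almost surely. Given these, decorate each $\tau_n$ uniformly, which by Lemma~\ref{lem:cut}(i) yields a tree distributed as $\bt_n$. Proposition~\ref{prop:inv}, applied conditionally, and bounded convergence show that $\Theta(\bt_n)\to\LU$ in distribution.

Finally, $\Theta(\bt_n)$ is obtained from $\Tn$ by merging all the vertices outside $\bt_n$ with the root and respacing the vertices evenly. No vertex moves by more than $2\pi(n-M_n)/n$. This bounds the Hausdorff distance between $\Tn$ and $\Theta(\bt_n)$, which thus tends to $0$ in probability by Lemma~\ref{lem:cut}(ii). Hence $\Tn\to\LU$ in distribution.\qed

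\end{document}
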